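\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{Optimal hindrances to bistable front propagation: arbitrary population profiles and number of barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bistable invasion, such as that of {\it Wolbachia} in a mosquito population, can come to a halt where the host density increases. Nadin, Strugarek and Vauchelet found the blocking threshold for densities that grow exponentially on an interval and are constant elsewhere.

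We treat arbitrary densities on the line. For every bound on the logarithmic slope, we determine the smallest rise in density that can stop a front, and all the densities that achieve it. We also obtain a threshold for every continuous increasing shape, and we settle three conjectures of these authors. The critical rise is a strictly decreasing function of the slope, for every bistable reaction. The other two conjectures, on the number of blocked fronts and on the monotonicity of the critical front, hold for a class of reactions containing the cubic and {\it Wolbachia} ones, but fail on open sets of reactions. Finally, we show that the optimal bound on the rise does not extend to the plane.
\end{abstract}

\section{Introduction}

Releases of mosquitoes carrying the bacterium {\it Wolbachia} are used to limit the transmission of dengue. The infection is favored only when it is frequent enough, so its dynamics is bistable and it spreads as a front. Such a front may stop when it meets a denser host population (see Barton and Turelli \cite{BT}). If $N(x)$ is the host density and $p(t,x)$ the frequency of infection, the standard model is
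\begin{equation}\label{eq:pN}
\pa_t p-\Delta p-2\frac{\nabla N\cdot\nabla p}{N}=f(p).
\end{equation}

Nadin, Strugarek and Vauchelet \cite{NSV} studied \eqref{eq:pN} on the line when $N$ is the exponential {\it ramp}
\begin{equation}\label{eq:ramp}
N_{C,L}(x)=\exp\Big(\frac C2\min\{(x+L)_+,2L\}\Big),\qquad 2\pa_x\log N_{C,L}=C\mathbf 1_{[-L,L]}.
\end{equation}
Their main theorem states that, if $C$ exceeds the speed $c_*$ of the bistable wave, a blocked front exists exactly when $L$ is at least a critical value $L_*(C)$. On numerical grounds they proposed the following statements \cite[Sections 2.3, 6.3, 6.4]{NSV}.
\begin{itemize}
\item[(C1)] The function $C\mapsto CL_*(C)$ is decreasing. (They report a proof for large $C$.)
\item[(C2)] For generic $f$, there are exactly two blocked fronts when $L>L_*(C)$.
\item[(C3)] For generic $f$, the values $\alpha_*(C)$ and $\beta_*(C)$ of the critical front at $x=L_*(C)$ and $x=-L_*(C)$ are uniquely defined, and are respectively increasing and decreasing.
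\end{itemize}

The other sharp blocking criteria that we know of for this equation concern abrupt changes. They go back to Pauwelussen \cite{Pau}, and were obtained for star graphs by Jimbo and Morita \cite{JM} (see also \cite{MJ}). For densities of general shape, \cite{NSV} compares $\pa_x\log N$ pointwise with that of a ramp. Eberle \cite{Ebe} allows a compactly supported gradient of any sign, and gives one sufficient condition for blocking and another for propagation, with constants that are not optimal. More recently, Latrach, Vauchelet and Zaag \cite{LVZ} proved blocking by steep ramps in a different model, which has an additional reaction term. Blocking by the geometry of the domain is studied in \cite{BBC,BHM}.

Our main result removes the restriction on the shape of $N$. We find exactly which bounds on the slope and on the rise of $N$ are compatible with blocking, with no assumption of monotonicity, continuity or behavior at infinity, and we identify the extremal densities. Statement (C1) follows. We then prove (C2) and (C3) under a concavity condition that holds for the reactions used in applications, and we show that both are false as generic statements.

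Two methods are used. For general densities we work in the classical harmonic coordinate $y=\int N^{-2}$, where two media can be compared as soon as they cross once at the right place. For the number of fronts we start from the phase-plane formulation of Lewis and Keener \cite{LK} and of \cite{NSV}, and compute the second variation of a transit time.

Section \ref{sec:results} contains the statements and their biological meaning, and Section \ref{sec:recall} the known facts that we use. Proofs are given in Section \ref{sec:arb} for arbitrary densities and in Section \ref{sec:count} for the number of fronts. Section \ref{sec:dis} deals with higher dimensions and remaining questions.

\section{Main results}\label{sec:results}

\subsection{Statement of the results}

Throughout, $f$ is {\it bistable}. This means that $f$ is Lipschitz on $[0,1]$, vanishes at $0$, $\theta$ and $1$, is negative on $(0,\theta)$ and positive on $(\theta,1)$, and that $F(p):=\int_0^pf$ satisfies $F(1)>0$. We write $\theta_c$ for the zero of $F$ in $(\theta,1)$, and
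\[
m_+=F(1)-F(\theta),\qquad m_-=-F(\theta).
\]
A {\it profile} is a measurable function $N$ on $\RR$ with $0<\inf N\le\sup N<\infty$. Equation \eqref{eq:pN} is understood in the weak form $N^2\pa_tp=\pa_x(N^2\pa_xp)+N^2f(p)$.

\begin{definition}
A {\it barrier} is a stationary solution $p:\RR\to[0,1]$ of \eqref{eq:pN} with $p(-\infty)=1$ and $p(+\infty)=0$. The profile $N$ {\it blocks} if it has a barrier.
\end{definition}

\subsubsection{Results on arbitrary profiles}

As in related settings \cite{NSV,BHM,MJ}, barriers decide the fate of the invasion.

\begin{proposition}\label{prop:dich}
If $N$ blocks, a solution of \eqref{eq:pN} that starts below a barrier stays below it. If $N$ does not block, every solution whose initial datum satisfies $0\le p^0\le1$ and $\liminf_{-\infty}p^0>\theta$ converges to $1$ locally uniformly.
\end{proposition}

For $C\in(0,\infty]$ and $R>1$, let $\calN(C,R)$ be the set of profiles such that
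\begin{equation}\label{eq:class}
\frac{N(x')}{N(x)}\le\min\big\{R,\ e^{C(x'-x)/2}\big\}\qquad\text{for all }x<x'.
\end{equation}
Thus $R$ bounds the rise and $C$ bounds the slope $2\pa_x\log N$ from above. Decreases of $N$ are unrestricted, and every profile belongs to some $\calN(\infty,R)$. We set
\[
R_*(C)=e^{CL_*(C)}\quad(c_*<C<\infty),\qquad R_*(\infty)=\Big(\frac{m_+}{m_-}\Big)^{1/4}.
\]

\begin{theorem}\label{thm:main}
Let $f$ be bistable, $C\in(0,\infty]$ and $R>1$.
\begin{enumerate}
\item The class $\calN(C,R)$ contains a blocking profile if and only if $C>c_*$ and $R\ge R_*(C)$.
\item If $R=R_*(C)$, this profile is unique up to translations, constant factors and null sets. It is the ramp $N_{C,L_*(C)}$ if $C<\infty$, and the step $\mathbf 1_{x<0}+R\,\mathbf 1_{x\ge0}$ if $C=\infty$.
\item $R_*$ is a continuous, strictly decreasing bijection from $(c_*,\infty]$ onto $[R_*(\infty),\infty)$. In particular {\rm(C1)} holds.
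\end{enumerate}
\end{theorem}

The existence of a critical length is not special to ramps.

\begin{theorem}\label{thm:shape}
Let $N$ be a continuous nondecreasing profile and $N_\ell=N(\cdot/\ell)$. If $N(+\infty)/N(-\infty)\le R_*(\infty)$, no $N_\ell$ blocks. Otherwise there is $\ell_*\in(0,\infty)$ such that $N_\ell$ blocks if and only if $\ell\le\ell_*$.
\end{theorem}

We also give an explicit sufficient condition. It is of the same kind as Eberle's \cite{Ebe}, but it reaches the optimal ratio $R_*(\infty)$ as $x_2-x_1\to0$.

\begin{proposition}\label{prop:explicit}
Let $x_1\le x_2$, and assume that $N\le N_-$ on $(-\infty,x_1)$ and $N\ge N_+>0$ on $(x_2,\infty)$. If
\[
\alpha:=\theta-\sqrt{2m_+}\int_{x_1}^{x_2}\frac{N_-^2}{N^2}\,dx>0\qquad\text{and}\qquad N_+^4|F(\alpha)|\ge N_-^4m_+,
\]
then $N$ blocks.
\end{proposition}

\subsubsection{Results on the number of barriers}

We return to ramps, and call $(C,L)$-barrier a barrier for $N_{C,L}$. Our hypothesis only involves $f$ below the threshold $\theta$:
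\begin{equation}\label{eq:H}
\sqrt{-F}\ \text{ is concave on }[0,\theta].\tag{H}
\end{equation}

\begin{theorem}\label{thm:two}
Assume \eqref{eq:H} and let $C>c_*$. There is exactly one $(C,L)$-barrier for $L=L_*(C)$, and there are exactly two for $L>L_*(C)$. The functions $\alpha_*$ and $\beta_*$ are $\mathcal C^1$ on $(c_*,\infty)$, with $\alpha_*'>0$ and $\beta_*'<0$.
\end{theorem}

\begin{proposition}\label{prop:wol}
Condition \eqref{eq:H} holds if $f\in\mathcal C^2$ is convex on $[0,p_0]$ and concave on $[p_0,1]$ for some $p_0$. This is the case for $p(1-p)(p-\theta)$, and for positive multiples of the {\it Wolbachia} reaction of \cite{NSV},
\begin{equation}\label{eq:wol}
f(p)=\frac{p(1-p)(p-\theta)}{s_hp^2-(s_f+s_h)p+1},\qquad 0\le s_f<1,\quad 0<s_h\le1.
\end{equation}
\end{proposition}

Some hypothesis is needed, and genericity in a $\mathcal C^r$ topology is not enough.

\begin{theorem}\label{thm:counter}
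Each of the following properties holds for all bistable $f$ in a uniform neighborhood of some smooth bistable function.
\begin{enumerate}
\item For a prescribed integer $n$, there is $(C,L)$ with at least $n$ barriers.
\item $c_*<5$ and $\beta_*(5)<\beta_*(10)$, whichever critical barriers are chosen.
\end{enumerate}
\end{theorem}

\subsection{Biological interpretation}

Theorem \ref{thm:main} gives a guarantee of invasion that needs no detailed map of a linear habitat. For the cubic reaction with $\theta=1/4$, we have $R_*(\infty)=(135/7)^{1/4}\approx2.1$. If the density ahead of any point is never more than twice the density at that point, the front goes through, however many irregularities it meets. If the slope is known to be bounded, the guarantee improves to $R_*(C)$, and the ramp is the worst case.

For the {\it Wolbachia} reaction and a ramp longer than the critical one, Theorem \ref{thm:two} shows that there is a single barrier above the one at which the invasion stops. By \cite[Propositions 2.5 and 2.6]{NSV}, a further release succeeds if it brings the infection above this second barrier.

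\section{A brief recall on ramps and super-solutions}\label{sec:recall}

We use the following results of \cite[Theorem 2.4, Propositions 2.7 and 5.15]{NSV}, numbered as in the arXiv version.

\begin{proposition}[\cite{NSV}]\label{prop:NSV}
The ramp $N_{C,L}$ blocks if and only if $C>c_*$ and $L\ge L_*(C)$. The function $L_*$ is a decreasing bijection from $(c_*,\infty)$ onto $(0,\infty)$, and $CL_*(C)\to\frac14\log(m_+/m_-)$ as $C\to\infty$.
\end{proposition}

Given a profile $N$, put $y=\int_0^xN^{-2}$ and $b(y)=N(x)^4$. Then \eqref{eq:pN} becomes $b\,\pa_tp=\pa_{yy}p+bf(p)$, and stationary solutions satisfy
\begin{equation}\label{eq:y}
-p''=b(y)f(p).
\end{equation}
Every measurable $b$ that is bounded and bounded away from $0$ comes from a profile, through $dx=\sqrt b\,dy$. We say that $b$ blocks if this profile does.

Sub- and super-solutions of \eqref{eq:y} are continuous functions with values in $[0,1]$ that satisfy the corresponding inequality in the sense of distributions. Let $k_f$ be the Lipschitz constant of $f$, let $k>0$ satisfy $k^2>k_f\sup b$, and set
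\[
\calT u=\Gamma*\big(k^2u+bf(u)\big),\qquad\Gamma(y)=\frac{e^{-k|y|}}{2k}.
\]
This map preserves order, fixes $0$ and $1$, lowers super-solutions and raises sub-solutions. Iterating it gives a solution between any ordered pair of a sub- and a super-solution. We also use the parabolic comparison principle. It implies that the solution issued from a stationary sub-solution increases to a stationary solution.

\section{Proofs for arbitrary profiles}\label{sec:arb}

In this section, primes on functions of $y$ denote $y$-derivatives.

\subsection{Preliminaries}

We call {\it super-barrier} a super-solution $q$ of \eqref{eq:y} with $q(-\infty)=1$ and $\limsup_{+\infty}q<\theta$.

\begin{lemma}\label{lem:sub}
For $\kappa<1$ close to $1$ and any $Y\in\RR$, there is a sub-solution $u$ with $0\le u\le\kappa$, $u(-\infty)=\kappa$ and $u=0$ on $[Y,\infty)$.
\end{lemma}

\begin{proof}
Let $f_\kappa(s)=\min\{f(s),k_f(\kappa-s)\}$ on $[0,\kappa]$ and $f_\kappa=0$ elsewhere. For $\kappa$ close to $1$ we have $\int_0^\kappa f_\kappa>0$, so $V(s)=\int_s^\kappa f_\kappa$ is positive for $s<\kappa$. Minimize $\int_{-\infty}^Y\big(\frac12u'^2+bV(u)\big)$ under the constraint $u(Y)=0$. By truncation and the direct method, there is a minimizer with values in $[0,\kappa]$. It solves $-u''=bf_\kappa(u)\le bf(u)$, and it tends to $\kappa$ at $-\infty$ because its energy is finite. Extending it by $0$ creates a convex corner, which preserves the inequality.
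\end{proof}

\begin{lemma}\label{lem:super}
If $b$ has a super-barrier, then $b$ blocks.
\end{lemma}

\begin{proof}
Let $q$ be a super-barrier and choose $Y$ with $q\ge\kappa$ on $(-\infty,Y]$. There is a solution $p$ with $u\le p\le q$. It is bounded, concave near $-\infty$ and convex near $+\infty$, so it has limits at $\pm\infty$. These are zeros of $f$ since $\inf b>0$. Hence $p(-\infty)=1$ and $p(+\infty)=0$.
\end{proof}

A barrier need not be monotone when $N$ is not, so we cut it at its first minimum.

\begin{lemma}\label{lem:trunc}
Let $p\not\equiv1$ be a solution of \eqref{eq:y} with $\liminf_{-\infty}p>\theta$. There are $y_0<y_1\le\infty$ such that $p(y_0)=\theta$, $p'<0$ on $(-\infty,y_1)$, and $q(y)=p(\min\{y,y_1\})$ is a positive $\mathcal C^1$ super-barrier. Moreover
\begin{equation}\label{eq:flux}
\frac12q'(y_0)^2=\int_{-\infty}^{y_0}b\,f(q)|q'|\,dy=\int_{y_0}^{y_1}b\,|f(q)||q'|\,dy.
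\end{equation}
\end{lemma}

We call $q$ the {\it truncation} of $p$.

\begin{proof}
As above, $p(-\infty)=1$ and $p'(-\infty)=0$. Uniqueness for the Cauchy problem gives $0<p<1$. As long as $p>\theta$ it is strictly concave, so it decreases and reaches $\theta$ at a point $y_0$ with $p'(y_0)<0$. Let $y_1$ be the first zero of $p'$, or $\infty$ if there is none. If $y_1<\infty$, the constant $p(y_1)\in(0,\theta)$ is a super-solution, so $q$ is a super-barrier. In both cases $q'\to0$ as $y\to y_1$. Multiplying \eqref{eq:y} by $q'$ and integrating gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
The first claim is the comparison principle. For the second, choose $\zeta_0>\theta$ and $Y_0$ with $p^0\ge\zeta_0$ on $\{y\le Y_0\}$, and let $\dot\zeta=f(\zeta)$, $\zeta(0)=\zeta_0$. With $\omega=k_f+1/\inf b$, the function $(\zeta(t)-e^{y-Y_0+\omega t})_+$ is a parabolic sub-solution that starts below $p^0$. Since $\zeta\to1$, at some time $p$ lies above a sub-solution $u$ given by Lemma \ref{lem:sub}. The solution issued from $u$ increases to a stationary solution $p_\infty\ge u$. If $p_\infty\not\equiv1$, then $N$ blocks by Lemmas \ref{lem:trunc} and \ref{lem:super}.
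\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Let $Y_1,Y_2$ be the harmonic coordinates of $x_1,x_2$. Define a continuous function $q$ by $q(Y_1)=\theta$ and
\[
-q'=\begin{cases}N_-^2\sqrt{2(F(1)-F(q))},&y<Y_1,\\ N_-^2\sqrt{2m_+},&Y_1<y<Y_2,\\ N_+^2\sqrt{-2F(q)},&y>Y_2.\end{cases}
\]
Then $q(Y_2)=\alpha$. On the three pieces $-q''$ equals $N_-^4f(q)$, $0$ and $N_+^4f(q)$, so it is at least $bf(q)$. The hypothesis says that the corner at $Y_2$ is concave. Hence $q$ is a super-barrier.
\end{proof}

\subsection{A single-crossing comparison}

\begin{lemma}\label{lem:cross}
Let $q$ be the truncation of a barrier for $b$, with $q(y_0)=\theta$. If $\tilde b\le b$ on $(-\infty,y_0)$ and $\tilde b\ge b$ on $(y_0,\infty)$, then $q$ is a super-barrier for $\tilde b$. It is a solution for $\tilde b$ only if $\tilde b=b$ almost everywhere.
\end{lemma}

\begin{proof}
We have $-q''-\tilde bf(q)=\big(-q''-bf(q)\big)+(b-\tilde b)f(q)$. Both terms are nonnegative, because $f(q)>0$ to the left of $y_0$ and $f(q)<0$ to its right.
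\end{proof}

\begin{lemma}\label{lem:ramp}
Let $C<\infty$, $N\in\calN(C,R)$ and $y_0\in\RR$. There is a function $\tilde b$, associated with a multiple of a translate of the ramp $N_{C,(\log R)/C}$, such that $\tilde b\le b$ on $(-\infty,y_0)$ and $\tilde b\ge b$ on $(y_0,\infty)$.
\end{lemma}

\begin{proof}
Put $h(y)=N(x)^{-2}$. Let $x<\bar x$ have harmonic coordinates $y<\bar y$. By \eqref{eq:class}, $N(s)^{-2}\ge h(y)e^{-C(s-x)}$ for $s\ge x$. Integrating over $[x,\bar x]$, and then using the same inequality at $s=\bar x$, we get
\[
C(\bar y-y)\ge h(y)\big(1-e^{-C(\bar x-x)}\big)\ge h(y)-h(\bar y).
\]
So $h(y)+Cy$ is nondecreasing. Let $M=\sup_{y\le y_0}h$. By \eqref{eq:class} again, $h\ge M/R^2$ on $(y_0,\infty)$. Therefore
\[
\tilde h(y)=\max\Big\{M/R^2,\ \min\big\{M,\ h(y_0)-C(y-y_0)\big\}\Big\}
\]
satisfies $\tilde h\ge h$ to the left of $y_0$ and $\tilde h\le h$ to its right. Take $\tilde b=\tilde h^{-2}$. In the variable given by $dx=dy/\tilde h$, we have $d\tilde h/dx=-C\tilde h$ wherever $\tilde h$ is not constant. Thus the profile $\tilde h^{-1/2}$ is a ramp with slope $C$ and rise $R$.
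\end{proof}

\subsection{The optimal rise}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: first point for $C<\infty$.} Suppose that $N\in\calN(C,R)$ blocks. By Lemmas \ref{lem:ramp}, \ref{lem:cross} and \ref{lem:super}, so does $N_{C,(\log R)/C}$. Proposition \ref{prop:NSV} then gives $C>c_*$ and $R\ge R_*(C)$. Conversely, under these conditions $N_{C,L_*(C)}$ blocks and belongs to $\calN(C,R)$. Since the classes increase with $C$, it follows that $R_*$ is nonincreasing on $(c_*,\infty)$.

{\it Step 2: every super-barrier $q$ for a critical ramp is a solution.} Let $L=L_*(C)$ and let $b$ be associated with $N_{C,L}$. Suppose that the nonnegative measure $\mu=-q''-bf(q)$ is not zero, and let $u=\calT q$. Then $q-u=\Gamma*\mu$ is continuous and positive, $u(-\infty)=1$, and
\[
-u''-bf(u)=k^2(q-u)+b\big(f(q)-f(u)\big)\ge(k^2-k_f\sup b)(q-u)>0.
\]
In the variable $x$, the quantity $-\pa_{xx}u-C\mathbf 1_{[-L,L]}\pa_xu-f(u)$ is therefore nonnegative on $\RR$ and bounded away from $0$ on $[-L,L]$. Since $\pa_xu$ is bounded, $u$ is a super-barrier for $N_{C-\eps,L}$ when $\eps>0$ is small. Hence
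\[
R_*(C-\eps)\le e^{(C-\eps)L}<R_*(C),
\]
which contradicts Step 1.

{\it Step 3: second point for $C<\infty$.} Let $N\in\calN(C,R_*(C))$ block, and let $q$ be the truncation of a barrier. Then $q$ is a super-barrier for the critical ramp $\tilde b$ of Lemma \ref{lem:ramp}. By Step 2 it is a solution, and Lemma \ref{lem:cross} gives $b=\tilde b$ almost everywhere.

{\it Step 4: the case $C=\infty$.} Let $N\in\calN(\infty,R)$ block, let $q$ be the truncation of a barrier, and put $\underline b=\inf_{y\le y_0}b$. Then $b\le R^4\underline b$ on $(y_0,\infty)$, and \eqref{eq:flux} gives
\[
\underline b\,m_+\le\tfrac12q'(y_0)^2\le R^4\underline b\,m_-.
\]
So $R\ge R_*(\infty)$. Equality forces $q(+\infty)=0$, hence $y_1=\infty$. It also forces $b=\underline b$ almost everywhere to the left of $y_0$ and $b=R^4\underline b$ almost everywhere to its right. Conversely, the step of ratio $R_*(\infty)$ blocks by Proposition \ref{prop:explicit} with $x_1=x_2$.

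{\it Step 5: third point.} Let $c_*<C<\bar C\le\infty$. The ramp $N_{C,L_*(C)}$ blocks and belongs to $\calN(\bar C,R_*(C))$, but it is not the extremal profile for $\bar C$. By the first two points, $R_*(C)>R_*(\bar C)$. Continuity and the limits of $R_*$ follow from Proposition \ref{prop:NSV}.
\end{proof}

\subsection{Thresholds for increasing shapes}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The first claim follows from Theorem \ref{thm:main} with $C=\infty$, since $N$ is not a step. For the second, choose $x_1<x_2$ with $N(x_2)/N(x_1)>R_*(\infty)$. Proposition \ref{prop:explicit}, applied on $[\ell x_1,\ell x_2]$, shows that $N_\ell$ blocks for small $\ell$.

The profile $N_\ell$ corresponds to $b_\ell=b(\cdot/\ell)$. Suppose that it blocks, let $y_0$ be given by Lemma \ref{lem:trunc}, and let $\ell'<\ell$. The function $\tilde b(y)=b_\ell\big(y_0+\frac{\ell}{\ell'}(y-y_0)\big)$ is a translate of $b_{\ell'}$. It satisfies the hypothesis of Lemma \ref{lem:cross} because $b$ is nondecreasing. Hence $N_{\ell'}$ blocks.

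Let $\ell_*\in(0,\infty]$ be the supremum of the blocking values. Take blocking values $\ell_n\to\ell_*$, with truncations $q_n$ and points $z_n$ where $q_n=\theta$. Along a subsequence, $b_{\ell_n}(\cdot+z_n)$ converges locally uniformly to a function $\tilde b$. This limit is constant unless $\ell_*<\infty$ and it is a translate of $b_{\ell_*}$. The functions $q_n(\cdot+z_n)$ are bounded in $W^{2,\infty}$, so a subsequence converges in $\mathcal C^1_{\rm loc}$ to a nonincreasing super-solution $q$ for $\tilde b$.

We have $q(0)=\theta$, and $q'(0)\le-\sqrt{2m_+\inf b}$ by \eqref{eq:flux}. Thus $q(+\infty)<\theta<q(-\infty)$, and the inequality $-q''\ge\tilde bf(q)$ forces $q(-\infty)=1$. So $\tilde b$ blocks. A constant does not block, by Theorem \ref{thm:main}. Therefore $\ell_*<\infty$ and $N_{\ell_*}$ blocks.
\end{proof}

\section{Proofs for the number of barriers}\label{sec:count}

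\subsection{The transit time}

We translate the ramp so that it occupies $[0,T]$, with $T=2L$. Primes on functions of $x$ now denote $x$-derivatives. With $v=-p'$ and $w=\frac12v^2+F(p)$, the stationary equation on $[0,T]$ reads
\begin{equation}\label{eq:sys}
p'=-v,\qquad v'=f(p)-Cv,\qquad\text{so that}\quad w'=-Cv^2.
\end{equation}
Outside the ramp $w$ is constant. A barrier therefore gives a solution of \eqref{eq:sys} with
\begin{equation}\label{eq:bc}
0\le p\le1,\qquad v(0)\ge0,\qquad w(0)=F(1),\qquad w(T)=0.
\end{equation}

Any solution of \eqref{eq:sys}--\eqref{eq:bc} has $v>0$ on $[0,T]$. Indeed, it is not an equilibrium, so $p(0)<1$ and $v(0)>0$. At a first zero of $v$ we would have $F(p)=w\ge0$, hence $p\in[\theta_c,1)$ and $v'=f(p)>0$, which is absurd. In particular $p(T)\in(0,\theta_c)$, and the solution extends to a barrier.

We may thus use $p$ as a variable. For $\alpha\in(0,\theta_c)$, solve
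\begin{equation}\label{eq:v}
v_p=C-\frac{f(p)}{v},\qquad v(\alpha)=\sqrt{-2F(\alpha)}
\end{equation}
for $p\ge\alpha$, as long as $v>0$. Note that $w_p=Cv>0$. Let $J_C$ be the set of $\alpha$ for which $w$ reaches $F(1)$ at some $\beta<1$, and put
\[
T(\alpha,C)=\int_\alpha^\beta\frac{dp}{v}.
\]
The $(C,L)$-barriers are in bijection with the solutions $\alpha\in J_C$ of $T(\alpha,C)=2L$, as in \cite[Section 5]{NSV}.

\begin{lemma}\label{lem:J}
For $C>c_*$, the set $J_C$ is a nonempty open interval, $T(\cdot,C)$ tends to $\infty$ at both ends of it, and $\min T(\cdot,C)=2L_*(C)$. The functions $v$, $\beta$ and $T$ are $\mathcal C^1$ in $(\alpha,C)$.
\end{lemma}

\begin{proof}
Openness and regularity follow from the implicit function theorem, since \eqref{eq:v} is smooth in $(v,C)$ and $w_p>0$. Let $\alpha\in J_C$ and $0<\bar\alpha<\alpha$. The solution issued from $\bar\alpha$ has $w>0$, so it reaches $p=\alpha$ above the solution issued from $\alpha$, and it stays above. Hence $\bar\alpha\in J_C$, and $J_C$ is an interval. If $T(\alpha_n,C)$ is bounded, a subsequence of the trajectories converges to a solution of \eqref{eq:sys}--\eqref{eq:bc}, so the corresponding limit of $\alpha_n$ lies in $J_C$. The remaining claims follow from Proposition \ref{prop:NSV}.
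\end{proof}

\subsection{First and second variations}

Along a trajectory we regard each quantity as a function of either $p\in[\alpha,\beta]$ or $x\in[0,T]$. The arguments $0$ and $T$ refer to $x$, and correspond to $p=\beta$ and $p=\alpha$. Define
\[
Q=e^{Cx}v,\qquad A=e^{Cx}v^2,\qquad\rho=\frac1{CA(0)}+\int_0^x\frac{ds}{A(s)},\qquad\xi=C\rho-\rho'.
\]
By \eqref{eq:sys},
\begin{equation}\label{eq:ids}
Q'=e^{Cx}f,\qquad\frac{A'}A=\frac{2f}v-C,\qquad\xi(0)=0,\qquad\xi'=\frac{2f}{vA}.
\end{equation}
In particular $Q(p)=Q(\beta)\exp\int_p^\beta f/v^2$, and
\begin{equation}\label{eq:Phi}
\Phi(\alpha,C):=\xi(T)=\int_\alpha^\beta\frac{2f}{Qv^3}\,dp
\end{equation}
is a $\mathcal C^1$ function.

Let $\delta$ denote the derivative in a direction $(\delta\alpha,\delta C)$, taken at fixed $p$, and put $K=-Q\,\delta v$. Differentiating \eqref{eq:v} gives $(Q\,\delta v)_p=Q\,\delta C$. Differentiating $w(\alpha)=0$ and $w(\beta)=F(1)$ gives $\delta v(\alpha)+C\delta\alpha=0$ and $\delta v(\beta)+C\delta\beta=0$. Thus
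\begin{equation}\label{eq:K}
K'=A\,\delta C,\qquad\frac{\delta v}v=-\frac KA,\qquad\delta\beta=\frac{K(0)}{CQ(0)},\qquad\delta\alpha=\frac{K(T)}{CQ(T)}.
\end{equation}
We use three directions:
\begin{itemize}
\item[(a)] $\delta C=0$ and $K=1$;
\item[(b)] $\delta C=1$ and $K=\int_0^xA$, so that $\beta$ is fixed;
\item[(c)] $\delta C=-1$ and $K=\int_x^TA$, so that $\alpha$ is fixed.
\end{itemize}
In direction (a),
\[
\delta T=\frac1{CA(0)}-\frac1{CA(T)}+\int_0^T\frac{dx}A=\frac{\xi(T)}C.
\]
Consequently
\begin{equation}\label{eq:dT}
\pa_\alpha T=Q(T)\,\Phi=2\int_\alpha^\beta\frac{f(p)}{v(p)^3}\exp\Big(\int_\alpha^p\frac f{v^2}\Big)dp.
\end{equation}

For the rest of this subsection we fix a point where $\Phi=0$. Then $\alpha<\theta<\beta$. Let $x_0$ be the point where $p=\theta$. By \eqref{eq:ids}, $\xi$ increases strictly on $[0,x_0]$ and decreases strictly to $0$ on $[x_0,T]$. In particular
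\[
\sigma:=3\rho'+\xi=3C\rho-2\xi>0.
\]

\begin{lemma}\label{lem:second}
In any direction,
\begin{equation}\label{eq:dPhi}
\delta\Phi=(\xi'\rho K)(0)-(\xi'\rho K)(T)+\int_0^T\xi'\sigma K\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:Phi}, whose integrand is $\xi'\,dx$. Since $\xi$ vanishes at both ends, $\rho=1/(CA)$ there, and by \eqref{eq:K} the endpoints give the first two terms. The factor $v^{-3}$ gives $\int3\xi'\rho'K$. Finally,
\[
\delta\log Q=\text{const}-2\int_p^\beta\frac{f\,\delta v}{v^3}\,dp=\text{const}+\int_0^x\xi'K.
\]
The constant contributes nothing because $\Phi=0$. After an integration by parts, the other term contributes $-\int_0^T\xi'\big(\int_0^x\xi'K\big)dx=\int_0^T\xi\xi'K$.
\end{proof}

We write $\Phi_a,\Phi_b,\Phi_c$ for the values of $\delta\Phi$ in the three directions.

\begin{lemma}\label{lem:ab}
Under \eqref{eq:H}, $\Phi_a>0$ and $\Phi_b>0$.
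\end{lemma}

\begin{proof}
Let $D(s)=-(\xi'\rho)(T)+\int_s^T\xi'\sigma$. By \eqref{eq:dPhi},
\[
\Phi_a=(\xi'\rho)(0)+D(0),\qquad\Phi_b=\int_0^TA(s)D(s)\,ds.
\]
Since $\xi'(0)>0$ and $D$ is minimal at $x_0$, it is enough to show that $D(x_0)>0$.

We first prove that $Z=-f(p)/(v\rho)$ is nondecreasing on $[x_0,T]$. Put $G=\sqrt{-2F}$, so that $f=-GG_p$ and $2w=v^2-G^2$. Then $Z=G_pU$ with $U=G/(v\rho)$. By \eqref{eq:H}, $G_p$ is nonnegative and nondecreasing in $x$ on $[x_0,T]$. It remains to see that $U'\ge0$. We have
\[
\frac{U'}U=\frac\xi\rho-\frac{2wG_p}{vG},\qquad\text{that is,}\qquad W:=A\rho^2U'=Q\xi G-2e^{Cx}w\rho G_p.
\]
The function $G_p$ is Lipschitz on $[\alpha,\theta]$. Using \eqref{eq:sys} and \eqref{eq:ids}, we find almost everywhere
\begin{align*}
(Q\xi G)'&=-e^{Cx}\xi G_p(v^2+G^2)-2G_pG^2/v^2,\\
(2e^{Cx}w\rho G_p)'&=-Ce^{Cx}\rho G_p(v^2+G^2)+G_p(1-G^2/v^2)-2Qw\rho G_{pp}.
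\end{align*}
Since $e^{Cx}(C\rho-\xi)=v^{-2}$, subtracting gives $W'=2Qw\rho G_{pp}\le0$. Also $W(T)=0$, because $\xi(T)=w(T)=0$. Hence $W\ge0$ on $[x_0,T]$, as required.

Now $\xi'=-2Z\rho\rho'$ and $\rho'(T)=C\rho(T)$. Using $\sigma=3C\rho-2\xi$, we obtain
\[
D(x_0)=2CZ(T)\rho(T)^3-6C\int_{x_0}^TZ\rho^2\rho'\,dx+\xi(x_0)^2\ge2CZ(T)\rho(x_0)^3+\xi(x_0)^2>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:c}
For every bistable $f$, $\Phi_c>0$.
\end{lemma}

\begin{proof}
Here $K(T)=0$ and $(\xi'\rho K)(0)>0$. For $0<h<\xi(x_0)$, let $x_1<x_0<x_2$ be the two points where $\xi=h$. Taking $\xi$ as a variable on each side of $x_0$ gives
\[
\int_0^T\xi'\sigma K\,dx=\int_0^{\xi(x_0)}\big[(\sigma K)(x_1)-(\sigma K)(x_2)\big]\,dh.
\]
We show that the bracket is positive. Let $u_i=\rho'(x_i)=C\rho(x_i)-h$, so that $0<u_1<u_2$ and $\sigma(x_i)=3u_i+h$. On $[x_1,x_2]$ we have $\rho'\le C\rho-h$, whence
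\[
K(x_1)-K(x_2)=\int_{x_1}^{x_2}\frac{dx}{\rho'}\ge\int_{x_1}^{x_2}\frac{\rho'\,dx}{(C\rho-h)^2}=\frac{u_2-u_1}{Cu_1u_2}.
\]
On $[x_2,T]$ we have $A'\le-CA$, whence $K(x_2)\le A(x_2)/C=1/(Cu_2)$. The bracket is therefore
\[
(3u_1+h)\big(K(x_1)-K(x_2)\big)-3(u_2-u_1)K(x_2)\ge\frac{h(u_2-u_1)}{Cu_1u_2}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{eq:dT} and Lemma \ref{lem:ab}, every critical point of $T(\cdot,C)$ is a nondegenerate local minimum. With Lemma \ref{lem:J}, this shows that there is exactly one critical point $\alpha_*(C)$. So $T(\cdot,C)$ decreases strictly from $\infty$ to $2L_*(C)$ and then increases strictly to $\infty$. This gives the number of barriers.

The implicit function theorem applied to $\Phi=0$ shows that $\alpha_*$ and $\beta_*$ are $\mathcal C^1$. In the direction tangent to this curve with $\delta C=1$, we have $\delta\Phi=0$ and
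\[
K=K(0)+\int_0^xA=K(T)-\int_x^TA.
\]
Hence $K(0)=-\Phi_b/\Phi_a<0$ and $K(T)=\Phi_c/\Phi_a>0$. By \eqref{eq:K}, $\beta_*'<0$ and $\alpha_*'>0$.
\end{proof}

\subsection{The {\it Wolbachia} reaction satisfies (H)}

\begin{proof}[Proof of Proposition \ref{prop:wol}]
On $(0,\theta]$ we have $G_{pp}=-H/G^3$, where $H=f^2-2Ff'$ is a quantity familiar in the theory of time maps. Its derivative $-2Ff''$ has the sign of $f''$. If $f$ is convex and then concave, the minimum of $H$ on $[0,\theta]$ is attained at an endpoint. Since $H(0)=0$ and $H(\theta)=2m_-f'(\theta)\ge0$, condition \eqref{eq:H} follows.

The case of the cubic is clear. For \eqref{eq:wol}, the denominator equals $(1-s_f)p+(1-p)(1-s_hp)$ and is positive on $[0,1]$. Taylor expansions give
\[
\frac{f''(0)}2=1+\theta(1-s_f-s_h)>0,\qquad\frac{1-s_f}2f''(1)=-(2-\theta)+(1-\theta)\frac{s_h-s_f}{1-s_f}<0.
\]
So it suffices to show that $f''$ has at most two zeros in $[0,1]$. We use partial fractions. If the denominator has real roots, $f''$ has the form $c_1(p-z_1)^{-3}+c_2(p-z_2)^{-3}$ or $c_1(p-z)^{-3}+c_2(p-z)^{-4}$, and has at most one real zero.

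Otherwise $f''=\operatorname{Re}\big(c(p-z)^{-3}\big)$ with $z\notin\RR$, and the values of $\arg(p-z)$ at consecutive zeros differ by $\pi/3$. The segment $[0,1]$ is seen from $z$ under an angle smaller than $\pi/2$, because
\[
|z|^2-\operatorname{Re}z=\frac{2-s_f-s_h}{2s_h}>0.
\]
It therefore contains at most two zeros.
\end{proof}

\subsection{Counterexamples to the generic conjectures}

Fix a smooth function $f_0$ that vanishes at $0$, at $1$ and on $[\frac14,\frac34]$. We take it negative on $(0,\frac14)$ with integral $-\frac12$, and positive on $(\frac34,1)$ with integral $2$. Let $g$ be smooth, vanish at $0$ and $1$, and be negative on $(0,\frac12)$ and positive on $(\frac12,1)$. For small $\eps>0$ the function $f_0+\eps g$ is bistable. We consider all bistable $f$ with
\[
\|f-f_0-\eps g\|_\infty<\eps^2.
\]
The estimates below are uniform over these $f$, for fixed $g$ and $C$.

Suppose that $[\alpha,\alpha+1/C]$ stays in a compact subset of $(\frac14,\frac34)$. Then \eqref{eq:v} gives $v=1+C(p-\alpha)+O(\eps)$. Since $w=F(1)$ when $v=2+O(\eps)$, we have $\alpha\in J_C$ and $\beta=\alpha+1/C+O(\eps)$. In particular $C>c_*$. By \eqref{eq:dT},
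\begin{equation}\label{eq:conv}
\pa_\alpha T=2\eps\int_0^{1/C}\frac{g(\alpha+r)}{(1+Cr)^3}\,dr+O(\eps^2).
\end{equation}
To first order, $T$ is thus the convolution of a unimodal function with a kernel that is not log-concave. Ibragimov's theorem \cite{Ibr} suggests that unimodality can then be lost, and we now check this directly.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\it First point.} Take $C=8$ and $\alpha=\frac7{16}+\frac t8$ with $|t|\le\frac12$. Write $g\big(\frac7{16}+\frac{u-1}8\big)=\hat g(u)$ for $u\in[\frac12,\frac52]$. We are free to choose $\hat g$ smooth with the sign of $u-\frac32$. By \eqref{eq:conv},
\[
\frac{dT}{dt}=\frac\eps{32}\tau'(t)+O(\eps^2),\qquad\tau(t):=\int_1^2\frac{\hat G(u+t)}{u^3}\,du,\qquad\hat G(u):=\int_{3/2}^u\hat g.
\]

Start with $\hat g_0(u)=u^3(u-\frac32)e^{-\lambda(u-3/2)^2}$, and let $\tau_0$ be the corresponding function. By symmetry $\tau_0'(0)=0$. An integration by parts gives
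\[
\tau_0''(0)=e^{-\lambda/4}+3\int_1^2\frac{u-\frac32}u\,e^{-\lambda(u-3/2)^2}du.
\]
This equals $4-\frac92\log2>0$ for $\lambda=0$. It is negative for large $\lambda$, since the integral is then equivalent to a negative multiple of $\lambda^{-3/2}$. We fix $\lambda$ so that $\tau_0''(0)=0$.

Choose $\psi\in\mathcal C_c^\infty(-1,1)$ and points $z_0<\dots<z_n$ with $\psi(z_j)=(-1)^j$. Put
\[
\hat g(u)=\hat g_0(u)+\eta\,\psi''\Big(\frac{u-2}h\Big),
\]
where $\eta>0$ is fixed so small that $\hat g$ has the required sign for all $h<\frac14$. As $h\to0$,
\begin{align*}
\tau(hz_j)&=\tau_0(hz_j)+\eta h^2\int_{-1/h}^0\frac{\psi'(z_j+s)}{(2+hs)^3}\,ds\\
&=\tau_0(0)+(-1)^j\frac{\eta h^2}8+O(h^3).
\end{align*}
Fix $h$ small, and then $\eps$ small. The values of $T$ at the points $t=hz_j$ with $j$ even are then all larger than its values at those with $j$ odd. If $2L$ lies between the two groups, the equation $T=2L$ has at least $n$ solutions.

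{\it Second point.} Let $C\in\{5,10\}$. At a critical point of $T$, the interval $[\alpha,\beta]$ contains $\theta=\frac12+o(1)$ as $\eps\to0$. On its intersection with $[\frac14,\frac34]$ we have $1-O(\eps)\le v\le2+O(\eps)$ and $v_p=C+O(\eps)$. This intersection thus has length at most $\frac15+O(\eps)$, so $[\alpha,\beta]$ stays in a compact subset of $(\frac14,\frac34)$ and \eqref{eq:conv} applies. As $\eps\to0$, the values of $\beta-\frac12$ at critical points can therefore accumulate only at zeros in $[0,1/C]$ of
\[
\phi_C(s)=\int_{s-1/C}^s\frac{g(\frac12+r)}{\big(2-C(s-r)\big)^3}\,dr.
\]

Let $g$ converge boundedly to $1$ on $(\frac12,\frac34)$, and let its negative part concentrate at $\frac12$ with total mass $\frac1{32}$. With $z=1-Cs/2\in[\frac12,1]$, the function $\phi_C$ converges locally uniformly on $[0,1/C)$ to
\[
\int_0^s\frac{dr}{(2z+Cr)^3}-\frac1{32(2z)^3}=\frac1{(2z)^3}\Big(\frac{z(1-z^2)}C-\frac1{32}\Big).
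\]
Near $s=1/C$ this expression remains an asymptotic lower bound, since the range of integration can only lose negative mass.

The function $z(1-z^2)$ is concave on $[\frac12,1]$, with values $\frac38$ and $0$ at the ends, and $C/32<\frac38$. Hence the limit is positive at $s=1/C$ and has a single zero $z_C$, with $z_{10}<z_5$. The corresponding value of $s$ is
\[
s_C=\frac1{16z_C(1+z_C)},
\]
so $s_5<s_{10}$. Fix $g$ close to its limit, and then $\eps$ small. Every critical point of $T(\cdot,5)$ then has a smaller $\beta$ than every critical point of $T(\cdot,10)$.
\end{proof}

\section{Discussion and extensions}\label{sec:dis}

\subsection{Summary of the results}

On the line, the threshold that \cite{NSV} found for ramps is the optimal one among all profiles, and ramps and the step are the only extremals. Conjecture (C1) is true for every bistable reaction. Conjectures (C2) and (C3) are true under \eqref{eq:H}, which covers the {\it Wolbachia} model, and are false as generic statements.

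\subsection{The optimal bound fails in the plane}

It is natural to ask whether blocking requires $\sup N/\inf N\ge R_*(\infty)$ in every dimension. This is false, even up to a constant factor. The reason is that a corrugated interface absorbs more flux than a flat one, an effect related to blocking by a sudden widening \cite{BBC}.

\begin{proposition}\label{prop:2d}
For every $\eta>0$ there are a smooth bistable $f$ and a measurable $N$ on $\RR^2$ with $1\le N\le\eta R_*(\infty)$, such that \eqref{eq:pN} has a stationary solution that tends to $1$ as $x_1\to-\infty$ and to $0$ as $x_1\to+\infty$.
\end{proposition}

\begin{proof}
{\it Coordinates.} Work in the strip $S=\RR\times[0,1]$. Let $\Sigma$ be the curve $x_1=\lambda\cos\pi x_2$, and let $\Lambda\ge2\lambda$ be its length in $S$. Near $\Sigma$, let $\Lambda\psi_0$ be the arclength from $(\lambda,0)$ to the nearest point of $\Sigma$. Put $t=x_1-\lambda\cos\pi x_2$ and
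\[
\psi=\chi(t)\psi_0+(1-\chi(t))x_2,
\]
where $\chi$ is a cutoff with small support, equal to $1$ near $0$. At fixed $t$, the function $\psi$ increases from $0$ to $1$ with positive derivative in $x_2$. It equals $x_2$ outside a compact set. Its gradient lines therefore join the two sides of $S$ and foliate $S$.

Define $s(x)$ by requiring that the gradient line through $x$ starts from $(\lambda+s,0)$. Then $s$ is smooth and has no critical point. It equals $x_1-\lambda$ for large $|x_1|$, and the signed distance to $\Sigma$ near $\Sigma$. With $\mu=|\nabla\psi|/|\nabla s|$, the field $\mu\nabla s$ is $\nabla\psi$ rotated by a right angle. So it is divergence free and tangent to $\pa S$. On $\Sigma$ we have $\mu=1/\Lambda$.

Choose $X,h>0$ and $B\ge2$ such that
\begin{itemize}
\item $1/B\le\mu\le B$ in $S$;
\item $s=x_1-\lambda$ and $\mu=1$ where $s\le-X$;
\item $|\nabla s|=1$ and $\frac1{2\Lambda}\le\mu\le\frac2\Lambda$ where $0\le s\le h$.
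\end{itemize}
Put $M=\Lambda B^2$, and let $\nu(s)$ be equal to $1$, $B$ and $M$ on $(-\infty,-X)$, $(-X,0)$ and $(0,h)$ respectively. Define $N^2=\nu(s)\mu$ for $s<h$ and $N=1$ for $s>h$. Then $1\le N^2\le2B^2$.

{\it Reaction.} Let $\theta=\frac12$. Take $j>0$ so small that $\alpha=\frac12-jX/B$ exceeds $jh/(2M)$. Choose $f$ smooth and bistable with
\[
m_+=\frac{j^2}2,\qquad f\le-\frac j{Mh}\ \text{ on }\Big[\alpha-\frac{jh}{2M},\alpha\Big],\qquad m_-\le\frac{j^2}{M^2}.
\]
This is possible because the second condition only requires a mass $j^2/(2M^2)$. Then $R_*(\infty)^2\ge M/\sqrt2$, so $N^2\le2\sqrt2\,R_*(\infty)^2/\Lambda$. This is the desired bound when $\lambda$ is large.

{\it Super-solution.} Define a continuous function $P$ by $P(-X)=\frac12$ and
\[
-P'=\begin{cases}\sqrt{2(F(1)-F(P))},&s<-X,\\ j/B,&-X<s<0,\\ (j/M)(1-s/h),&0<s<h,\\ 0,&s>h.\end{cases}
\]
The flux $\nu P'$ is continuous and vanishes at $s=h$. For $q=P(s)$ and $s<h$, we have $\operatorname{div}(N^2\nabla q)=\mu|\nabla s|^2(\nu P')'$. Hence $\operatorname{div}(N^2\nabla q)+N^2f(q)$ vanishes for $s<-X$. It is nonpositive for $0<s<h$ by the choice of $f$, and on the two remaining regions because $f(q)\le0$ there. Since $q$ satisfies the Neumann condition on $\pa S$, even reflections extend $N$ and $q$ to $\RR^2$, and $q$ becomes a weak super-solution.

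Lemma \ref{lem:sub} with $b=1$ gives a sub-solution $u(x_1)\le q$ supported far to the left, where $N=1$. So there is a solution between $u$ and $q$. Its translates in $x_1$ accumulate at entire solutions of $-\Delta p=f(p)$ with values in $[\kappa,1]$ on the left and in $[0,P(h)]$ on the right. By comparison with $\dot\zeta=f(\zeta)$, these are $1$ and $0$.
\end{proof}

\subsection{Open questions}

Theorem \ref{thm:main} is sharp for each class $\calN(C,R)$, but it does not decide whether a given profile with $R>R_*(C)$ blocks. For such profiles we only have Theorem \ref{thm:shape}, Proposition \ref{prop:explicit} and the comparison of Lemma \ref{lem:cross}.

Lemma \ref{lem:c} holds for every bistable $f$, which suggests that $\alpha_*$ is always increasing. We have not proved this, because without \eqref{eq:H} the minimizer of $T$ might jump.

Finally, the reaction in Proposition \ref{prop:2d} is built for the purpose. We do not know the smallest contrast $\sup N/\inf N$ that blocks the cubic or the {\it Wolbachia} front in the plane.

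\end{document}
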